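# On the rate of convergence and the size of deep neural networks learned by gradient descent in hierarchical composition models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study random design regression under a hierarchical composition model. The estimate is an over-parametrized deep logistic network made of parallel subnetworks with normalized outputs. All weights are trained by gradient descent from a small random initialization, with early stopping and without penalty, projection or restarts. After polynomially many steps it attains the minimax rate of the model up to a logarithmic factor. For every $\delta>0$ it attains a dimension-free rate with $\exp(n^\delta)$ subnetworks. For small $\delta$ no algorithm of comparable cost has a better dimension-free exponent, provided sparse noisy parities are subexponentially hard. In projection pursuit and multi-index models a network of polynomial size attains the minimax rate up to a logarithmic factor.

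## 1 Introduction

### 1.1 Scope of this paper

The main statistical argument for deep networks is that they escape the curse of dimensionality when the regression function is a composition of simple functions. This is a theorem about global minimizers of the empirical risk, whereas networks are trained by gradient descent. We show that gradient descent can achieve the same rate, and we study how large the network must be.

### 1.2 Nonparametric regression

Let $(X,Y),(X_1,Y_1),\dots,(X_{2n},Y_{2n})$ be independent and identically distributed with values in $\mathbb R^d\times\mathbb R$. We estimate $m(x)=\mathbf E\{Y|X=x\}$ and measure the error of a function $g$ by
$$D(g)=\int|g(x)-m(x)|^2\,\mathbf P_X(dx).$$
The first $n$ observations form the learning sample and the others the testing sample.

### 1.3 Rate of convergence

**Definition 1.** Let $p,C>0$ and $q=\lceil p\rceil-1$. We call $g:\mathbb R^K\to\mathbb R$ *$(p,C)$-smooth* if its partial derivatives of order $q$ are Hölder continuous with exponent $p-q$ and constant $C$, and $|\partial^\alpha g(0)|\le C$ for $|\alpha|\le q$.

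The last condition only serves to make constants uniform. The minimax rate for a $(p,C)$-smooth $m$ is $n^{-2p/(2p+d)}$ (Stone (1982)).

**Definition 2.** Let $\mathcal P\subset[1,\infty)\times\mathbb N$ be finite. The class $\mathcal H(0,\mathcal P,C)$ consists of the coordinate functions on $\mathbb R^d$. The class $\mathcal H(l+1,\mathcal P,C)$ consists of all $g(f_1,\dots,f_K)$, where $(p,K)\in\mathcal P$, $g$ is $(p,C)$-smooth and $f_1,\dots,f_K\in\mathcal H(l,\mathcal P,C)$.

These are the *hierarchical composition models* of level $l$. Put
$$\gamma=\min_{(p,K)\in\mathcal P}\frac pK,\qquad p_*=\min_{(p,K)\in\mathcal P}p .$$
Up to logarithmic factors, least squares neural network estimates attain the rate
$$\max_{(p,K)\in\mathcal P}n^{-2p/(2p+K)}=n^{-2\gamma/(2\gamma+1)}, \tag{1}$$
which is minimax if no $K$ exceeds $d$ (Schmidt-Hieber (2020), Kohler and Langer (2021)). We call a rate *dimension-free* if its exponent depends neither on $d$ nor on $l$.

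### 1.4 Learning of neural network estimates

Kohler (2025) trained a linear combination of parallel deep networks by gradient descent and obtained the rate $n^{-2p/(2p+d)+\epsilon}$. His Remark 3 asks for an extension to hierarchical composition models. Kohler, Krzyżak and Molinero Römer (2026a) state that dimension reduction in these models is unknown unless the size of the network or the number of steps grows exponentially in $n$.

### 1.5 Main results

We keep the parallel topology, normalize the output of each subnetwork, and start with very small outer weights. We prove the following.

1. Gradient descent is as accurate as the best initial subnetwork with an optimally fitted output layer. The statistical price is the number of weights of *one* subnetwork (Theorem 1).
2. In hierarchical composition models the estimate attains (1). With $\exp(n^\delta)$ subnetworks it attains $n^{-2\delta\gamma}$ for $\delta\le1/(2\gamma+1)$, and the better rate $n^{-2\delta\gamma p_*}$ for small $\delta$, all up to logarithmic factors (Theorem 2).
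3. For sums of multi-index functions polynomially many subnetworks suffice (Theorem 3).
4. Under a hardness hypothesis for noisy parities, no estimate with running time $\exp(O(n^\delta))$ has a dimension-free exponent better than $2\delta\gamma p_*$ (Theorem 4).

The training does not follow a linearization at the initial weights. Instead, each subnetwork grows exponentially, at a speed which measures how well it can fit the data. One of them reaches a visible size long before all others. A Lyapunov function shows that it then fits the data at least as well as its initial features allow, however its inner weights move.

### 1.6 Discussion of related results

Kohler, Krzyżak and Molinero Römer (2026a, 2026b) obtain dimension reduction for gradient descent when the design lies on or near a manifold. Kohler and Krzyżak (2023) treat a hierarchical model in classification, using exponentially many parallel networks and projection steps, and obtain slower rates. Braun, Kohler and Walk (2019) attain the optimal projection pursuit rate by restarting a penalized gradient descent many times and keeping the best run. In our estimate such a selection takes place within one unpenalized run. Dandi et al. (2025), Ren et al. (2026) and Daniely (2026) prove learnability for other kinds of hierarchical targets.

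We use several known ideas. The normalization is that of Ioffe and Szegedy (2015) in the decorrelated form of Huang et al. (2018), without centering. The view of width as a parallel search for a lucky subnetwork appears in Frankle and Carbin (2019) and Edelman et al. (2023). Greedy behaviour under small initialization was studied by Maennel, Bousquet and Gelly (2018) and Li, Luo and Lyu (2021). Our Lyapunov function is related to the normalized margin of Lyu and Li (2020). Lemma 2 uses exponential perturbations as in Kalai and Vempala (2005). Lemma 5 is a variant of known results on shallow networks (Maiorov and Meir (2000)), proved with norming sets (Jetter, Stöckler and Ward (1999)). Reductions from random constraint satisfaction to learning, as in Theorem 4, were used by Daniely (2016) and Daniely and Vardi (2021).

### 1.7 Notation

We write $\|\cdot\|$ for the Euclidean and the operator norm, and $\langle f,g\rangle_n=\frac1n\sum_{i=1}^nf(X_i)g(X_i)$ with norm $\|\cdot\|_n$. In these expressions $Y$ stands for the values $Y_i$. Furthermore $\sigma(x)=1/(1+e^{-x})$, $\beta_n=\log n$, and $T_{\beta}$ denotes truncation to $[-\beta,\beta]$. The letter $c$ denotes positive constants independent of $n$, which may change from line to line. All assertions concern sufficiently large $n$.

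### 1.8 Outline

Section 2 defines the estimate and states the theorems. Section 3 contains the proofs.

## 2 Estimation in hierarchical composition models

### 2.1 Definition of the estimate

A *subnetwork* is a map $h:\mathbb R^s\times[-1,1]^d\to\mathbb R^r$, where $h(w,x)$ is the last hidden layer for inner weights $w$ and input $x$. We normalize it by
$$\hat h(w,x)=\big(\Sigma(w)+n^{-5}I\big)^{-1/2}h(w,x),\qquad \Sigma(w)=\frac1n\sum_{i=1}^nh(w,X_i)h(w,X_i)^T .$$
Our network consists of $K_n$ normalized subnetworks followed by two linear layers:
$$f_W(x)=\sum_{k=1}^{K_n}a_k\,v_k^T\hat h(w_k,x),\qquad W=(a_k,v_k,w_k)_{k\le K_n},\quad a_k\in\mathbb R,\ v_k\in\mathbb R^r .$$
The initial weights are independent of the data. The inner weights $w_k^{(0)}$ are independent and identically distributed, and
$$v_k^{(0)}=0,\qquad a_k^{(0)}=\exp(-n^{12}+n^6E_k),$$
where the $E_k$ are standard exponential random variables, independent of each other and of the inner weights.

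With $F_n(W)=\frac12\|Y-f_W\|_n^2$ we compute
$$W^{(t+1)}=W^{(t)}-\lambda_n\nabla F_n(W^{(t)})\qquad(t=0,\dots,t_n-1),$$
where $\lambda_n=n^{-c_2}$ and $t_n=\lceil n^{14}/\lambda_n\rceil$. The gradient is taken with respect to all weights, including their occurrence in $\Sigma$. The estimate $m_n$ is that function among $T_{\beta_n}f_{W^{(t)}}$, $0\le t\le t_n$, which has the smallest empirical $L_2$ risk on the testing sample.

We use two assumptions.

**(A1)** $X\in[-1,1]^d$ almost surely, $m$ is bounded on $[-1,1]^d$, and $\mathbf E\,e^{c_0Y^2}<\infty$ for some $c_0>0$.

**(A2)** For some $c_1$ we have $r+s\le n^{c_1}$ and $\|w_k^{(0)}\|\le n^{c_1}$. The map $h$ is twice continuously differentiable in $w$, and $h$ and these derivatives are bounded by $(n(1+\|w\|))^{c_1}$.

By the chain rule, (A2) holds for every network of logistic and linear neurons with bounded depth, polynomial width and polynomially bounded initial weights. Throughout, $c_2$ is a sufficiently large constant, depending on $c_1$.

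**Theorem 1.** *Assume (A1), (A2) and $K_n\le e^n$. Then*
$$\mathbf E\,D(m_n)\le 8\,\mathbf E\min_{k\le K_n}\min_{u\in\mathbb R^r}\Big\{D\big(u^Th(w_k^{(0)},\cdot)\big)+\frac{\|u\|^2}{n^5}\Big\}+c\,\frac{(r+s)(\log n)^3}{n}.$$

### 2.2 Rates of convergence

We now let each subnetwork consist of a body and a head. The *body* maps $x$ to $J$ vectors $\Phi_1(x),\dots,\Phi_J(x)\in\mathbb R^Q$. A *linear body* is a linear map with $JQd$ weights. A *deep body* computes $L$ units
$$z_i=\ell_i(x,z_1,\dots,z_{i-1})+\sum_{j=1}^Su_{ij}\,\sigma\big(\ell_{ij}(x,z_1,\dots,z_{i-1})\big)\qquad(i=1,\dots,L)$$
and returns the last $JQ$ of them. Its weights are the $u_{ij}$ and the coefficients of the affine maps $\ell_i,\ell_{ij}$, so there are $O(S)$ of them.

The *head* depends on an integer $N\ge2$. It applies $r_0=\lceil N^Q(\log n)^{4Q+2}\rceil$ logistic neurons to each $\Phi_j(x)$, and their $r=Jr_0$ outputs form $h$. Each of these neurons is initialized, independently of all other weights, as
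$$\psi_{\omega,b}(z)=\sigma\big(N(\omega^Tz-b)\big)$$
with $(\omega,b)$ uniformly distributed on
$$\Theta=\{\omega\in\mathbb R^Q:\|\omega\|_\infty=1\}\times[-Q-1,Q+1].$$

**Theorem 2.** *There are $Q\in\mathbb N$ and $\delta_0>0$, depending only on $\mathcal P$, with the following property. Assume (A1) and $m\in\mathcal H(l,\mathcal P,C)$. Let either*

*a) $0<\delta\le1/(2\gamma+1)$ and $\kappa=\delta\gamma$, or*

*b) $0<\delta\le\delta_0$ and $\kappa=\delta\gamma p_*$.*

*Use deep bodies with $J$ and $L-JQ$ sufficiently large, depending on $l$ and $\mathcal P$, and with independent initial weights uniform on $[-n^2,n^2]$. Set*
$$S=\lfloor n^\delta/(\log n)^2\rfloor,\qquad N=\lceil n^{(1-2\kappa)/Q}\rceil,\qquad K_n=\lceil\exp(n^\delta)\rceil .$$
*Then*
$$\mathbf E\,D(m_n)\le c\,(\log n)^c\,n^{-2\kappa},$$
*uniformly in $m\in\mathcal H(l,\mathcal P,C)$. For $\delta=1/(2\gamma+1)$ in part a) this is the rate (1), up to the logarithmic factor.*

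**Theorem 3.** *Assume (A1) and $m(x)=\sum_{j=1}^Jg_j(B_jx)$ with unknown matrices $B_j\in\mathbb R^{Q\times d}$ and $(p,C)$-smooth functions $g_j$, where $p>0$. Use linear bodies with independent initial weights uniform on $[-1,1]$. Set $N=\lceil n^{1/(2p+Q)}\rceil$ and $K_n=n^{JQd+1}$. Then*
$$\mathbf E\,D(m_n)\le c\,(\log n)^{4Q+5}\,n^{-2p/(2p+Q)}.$$

### 2.3 The size of the network

In the *noisy $k$-parity problem* a secret $\xi$ is uniform on $\{-1,1\}^M$. An example consists of a uniform tuple $(i_1,\dots,i_k)\in\{1,\dots,M\}^k$ and the parity $\xi_{i_1}\cdots\xi_{i_k}$, whose sign is flipped independently with probability $1/4$.

**Hypothesis (H).** For all $\tau>1$ and $\delta'\in(0,1)$ there is a $k$ for which no randomized algorithm does the following for all large $M$: given $\lfloor M^\tau\rfloor$ independent examples and a fresh tuple, it predicts the parity of this tuple with probability at least $3/4$ in time $\exp(M^{\delta'})$.

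This is a subexponential form of a common assumption (Alekhnovich (2003), Daniely (2016)). For the related refutation problem, known algorithms with this running time need about $M^{1+(1-\delta')(k/2-1)}$ examples (Raghavendra, Rao and Schramm (2017)). The sum-of-squares method cannot do essentially better (Kothari et al. (2017)).

**Theorem 4.** *Assume (H), and let $\mathcal P$ contain a pair with $K\ge2$. Let $\delta\in(0,1)$ and $\kappa>\delta\gamma p_*$. Then there are $d,l,C$ such that no estimate $\tilde m_n$, whose value at a point can be computed from the data in time $\exp(O(n^\delta))$, satisfies*
$$\mathbf E\,D(\tilde m_n)\le n^{-2\kappa}$$
*for all large $n$ and all distributions with $X\in[0,1]^d$, $|Y|\le1$ and $m\in\mathcal H(l,\mathcal P,C)$.*

**Remark 1.** The estimate of Theorem 2 needs $K_nn^c=\exp(O(n^\delta))$ operations. Up to the step used in the proof, rounding errors grow by a factor of at most $\exp(n^c)$ by Lemma 1c), so polynomially many bits suffice. Under (H), its exponent $2\delta\gamma p_*$ is therefore the best dimension-free exponent at this cost for $\delta\le\delta_0$. If $p_*=1$, Theorems 2a) and 4 match on the whole range up to the minimax rate.

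**Remark 2.** The exponents in the initialization and the step size are chosen for a short proof and are not practical. The normalization is essential for our argument, and we make no claim about the unnormalized estimate of Kohler (2025). For $p_*>1$ and $\delta>\delta_0$ the best exponent remains open.

## 3 Proofs

### 3.1 Neural network optimization

In this subsection we assume (A2) and $K_n\le e^n$. The initial inner weights and the learning sample are fixed, with $X_i\in[-1,1]^d$ and $\|Y\|_n\le n/2$. We write $\lambda=\lambda_n$, $f=f_W$, $o_k=(a_k,v_k)$, $o=(o_k)_k$ and
$$R=\tfrac12\|o\|^2,\qquad \Gamma=\tfrac12\|Y\|_n^2-F_n=\langle Y-f,f\rangle_n+\tfrac12\|f\|_n^2,\qquad \chi_k=\langle Y-f,\hat h(w_k,\cdot)\rangle_n\in\mathbb R^r .$$
An argument $t$ means evaluation at $W^{(t)}$. Put $\rho_k=\|\chi_k(0)\|$ and $\rho=\max_k\rho_k$. The outer weights satisfy
$$o_k(t+1)=\big(I+\lambda B(\chi_k(t))\big)o_k(t),\qquad B(\chi)=\begin{pmatrix}0&\chi^T\\ \chi&0\end{pmatrix},\qquad\|B(\chi)\|=\|\chi\|. \tag{2}$$

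**Lemma 1.** *a) We have $\|f\|_n\le R$, and $\|\langle g,\hat h(w,\cdot)\rangle_n\|\le\|g\|_n$ for all $g$ and $w$.*

*b) We have $\|Y\|_n^2-\rho_k^2=\min_u\{\|Y-u^Th(w_k^{(0)},\cdot)\|_n^2+n^{-5}\|u\|^2\}$.*

*c) There is $M_n\in[n,n^c]$, with $c$ independent of $c_2$ and $K_n$, such that on the convex set*
$$\mathcal W=\{W:\ R\le n,\ \|w_k-w_k^{(0)}\|\le n^3\text{ for all }k\}$$
*the functions $\hat h(w_k,x)$, their first two derivatives in $w_k$, $\nabla F_n$ and $\nabla^2F_n$ have norm at most $M_n$.*

**Proof.** The normalization gives $\|v^T\hat h(w,\cdot)\|_n\le\|v\|$. Together with $|a_k|\|v_k\|\le\frac12\|o_k\|^2$ this yields a). Part b) is the formula for the minimal value in ridge regression.

For c) we use $A^{-1/2}=\frac1\pi\int_0^\infty(A+tI)^{-1}t^{-1/2}dt$. It shows that $A\mapsto A^{-1/2}$ and its first two derivatives are polynomially bounded on $\{A\succeq n^{-5}I\}$. With (A2) the claim on $\hat h$ follows. In a direction $U=(U_k)_k$, the $k$-th summand of $f_W(x)$ has first derivative at most $n^c(\|o_k\|+\|o_k\|^2)\|U_k\|$ and second derivative at most $n^c(1+\|o_k\|^2)\|U_k\|^2$. We sum over $k$, using $\sum_k\|o_k\|^2\le2n$ and the Cauchy–Schwarz inequality. This bounds the derivatives of $f_W$, and hence of $F_n$, independently of $K_n$. $\square$

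We choose $c_2$ so large that $\lambda M_n\le n^{-8}$. In Lemmas 2–4 we assume $\rho>n^{-1/2}$. For real $t\ge0$ put
$$A_k(t)=a_k^{(0)}(1+\lambda\rho_k)^t,\qquad\theta=e^{-\sqrt n},\qquad\theta'=\theta e^{-2n^4},\qquad \zeta=n^{-2}.$$
The quantity $A_k(t)$ will describe the size of subnetwork $k$ in the first phase of training. We show first that one subnetwork is far ahead of all others.

**Lemma 2.** *With probability at least $1-3n^{-2}$ over the $E_k$, we have $\max_kE_k\le2n$ and there are an index $\hat k$ and an integer $t_1\le n^{13}/\lambda$ such that*
$$\theta/2\le A_{\hat k}(t_1)\le\theta,\qquad A_k(t_1)\le\theta'\ \ (k\ne\hat k),\qquad\rho_{\hat k}\ge\rho-n^{-3}.$$

**Proof.** Let $\tau_k=\inf\{t\ge0:A_k(t)\ge\theta'\}$ and $s_k=\min_{j\ne k}\tau_j\in[0,\infty]$. Consider the events
$$\mathcal E_k=\{s_k>0,\ A_k(s_k)\ge\theta'\},\qquad\mathcal E_k'=\{s_k>0,\ A_k(s_k)\ge\theta\}.$$
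Given $(E_j)_{j\neq k}$ with $s_k>0$, they have the form $\{E_k\ge x\}$ and $\{E_k\ge x+2n^{-2}\}$. Hence $\mathbf P(\mathcal E_k')\ge e^{-2/n^2}\mathbf P(\mathcal E_k)$. The events $\mathcal E_k'$ are disjoint, since $\mathcal E_k'$ implies $\tau_k<s_k$.

With probability at least $1-e^{-n}$ we have $\max_kE_k\le2n$. Then all $a_k^{(0)}<\theta'$, and $\mathcal E_k$ occurs for a $k$ minimizing $\tau_k$. So with probability at least $e^{-2/n^2}(1-e^{-n})-e^{-n}\ge1-3n^{-2}$, we have $\max_kE_k\le2n$ and some $\mathcal E'_{\hat k}$ occurs.

On this event define $\tau\le s_{\hat k}$ by $A_{\hat k}(\tau)=\theta$, and set $t_1=\lfloor\tau\rfloor$. The two claims on the $A_k(t_1)$ follow. Since $A_k(\tau)\le\theta$ for all $k$, with equality for $\hat k$, we have
$$\tau\log(1+\lambda\rho)\le n^{12},\qquad\tau\log(1+\lambda\rho_{\hat k})\ge n^{12}-3n^7 .$$
The first inequality gives $\lambda\tau\le2n^{12}/\rho\le n^{13}$. Both together give $\rho_{\hat k}\ge(1-3n^{-5})(1-\lambda\rho)\rho\ge\rho-n^{-3}$, because $\rho\le n/2$. $\square$

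**Lemma 3.** *On the event of Lemma 2 we have $\|w_k(t_1)-w_k^{(0)}\|\le\theta$ and $\|o_k(t_1)\|\le2A_k(t_1)$ for all $k$. Moreover*
$$\theta^2/20\le R(t_1)\le3\theta^2,\qquad\Gamma(t_1)/R(t_1)\ge\rho-\zeta .$$

**Proof.** We show by induction that for $t\le t_1$ and all $k$
$$\|w_k(t)-w_k^{(0)}\|\le\theta,\qquad\|\chi_k(t)-\chi_k(0)\|\le n^{-17}. \tag{3}$$
Assume (3) for all steps before $t$, and put $\bar o_k(t)=(I+\lambda B(\chi_k(0)))^to_k(0)$. Expanding the product of the matrices in (2) gives
$$\|o_k(t)-\bar o_k(t)\|\le a_k^{(0)}\big[(1+\lambda\rho_k+\lambda n^{-17})^t-(1+\lambda\rho_k)^t\big]\le2n^{-4}A_k(t). \tag{4}$$
Thus $\|o_k(t)\|\le2A_k(t)$ and $R(t)\le2\theta^2+2K_n\theta'^2\le3\theta^2$, and the same holds at earlier steps. At those steps $\|\nabla_{w_k}F_n\|\le\|Y-f\|_nRM_n\le3nM_n\theta^2$. Therefore $\|w_k(t)-w_k^{(0)}\|\le3n^{14}M_n\theta^2\le\theta$. By Lemma 1,
$$\|\chi_k(t)-\chi_k(0)\|\le R(t)+\|Y\|_nM_n\theta\le n^{-17}.$$
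This proves (3).

Let $A=A_{\hat k}(t_1)$ and $\omega=\chi_{\hat k}(0)/\rho_{\hat k}$. The vectors $(1,\pm\omega)$ are eigenvectors of $B(\chi_{\hat k}(0))$ with eigenvalues $\pm\rho_{\hat k}$, so
$$\bar o_{\hat k}(t_1)=\frac A2(1,\omega)+\frac{a_{\hat k}^{(0)}}2(1-\lambda\rho_{\hat k})^{t_1}(1,-\omega).$$
Since $a_{\hat k}^{(0)}\le n^{-4}A$, (4) gives $o_{\hat k}(t_1)=\frac A2[(1,\omega)+O(n^{-4})]$. The other subnetworks satisfy $\sum_{k\ne\hat k}\|o_k(t_1)\|^2\le4e^n\theta'^2\le n^{-4}A^2$. Using (3) we obtain at step $t_1$
$$R=\frac{A^2}4\big(1+O(n^{-4})\big),\qquad\Gamma\ge\langle Y-f,f\rangle_n=\sum_ka_kv_k^T\chi_k=\frac{A^2}4\big(\rho_{\hat k}+O(n^{-3})\big).$$
The remaining claims follow from Lemma 2. $\square$

After step $t_1$ the inner weights may move far. We control this phase by the Lyapunov function
$$V=\frac\Gamma R+\frac R2 .$$

**Lemma 4.** *On the event of Lemma 2 there is $t_2\in[t_1,t_1+n^3/\lambda]$ such that $W^{(t_2)}\in\mathcal W$, $R(t)\le n/2$ for $t_1\le t<t_2$, and*
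$$\Gamma(t_2)\ge\rho^2/2-2/n .$$

**Proof.** Let $t_2\le\infty$ be the first $t\ge t_1$ with $R(t)\ge\rho-3\zeta$. We show by induction that for $t_1\le t\le\min\{t_2,t_1+n^3/\lambda\}$ we have $W^{(t)}\in\mathcal W$ and
$$V(t)\ge\rho-\zeta-2\lambda^2M_nn^2(t-t_1),\qquad\lambda\sum_{j=t_1}^{t-1}\|\nabla F_n(W^{(j)})\|^2\le2\big(\Gamma(t)-\Gamma(t_1)\big). \tag{5}$$
In this range of $t$, (5) implies $V(t)\ge\rho-2\zeta$. The case $t=t_1$ is Lemma 3.

Consider the step from $t<t_2$ to $t+1$, and mark values at $t+1$ by a plus sign. We have $R<\rho\le n/2$, hence $\|Y-f\|_n\le n$. Since $\Gamma(t_1)\geq 0$ and $\Gamma\le\frac12\|Y\|_n^2$, (5) and the Cauchy–Schwarz inequality give $\|W^{(t)}-W^{(t_1)}\|\le n^{5/2}$. The next step has length at most $\lambda M_n$, and $R^+\le(1+\lambda n)^2R$ by (2). So $W^{(t+1)}\in\mathcal W$, and Taylor's formula on $\mathcal W$ yields
$$\Gamma^+\ge\Gamma+\lambda(1-\lambda M_n/2)\|\nabla F_n\|^2 . \tag{6}$$
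This gives the second part of (5) at $t+1$.

Put $\mu=\langle Y-f,f\rangle_n/R$. Because $\|f\|_n\le R$,
$$n\ge\mu\ge\frac\Gamma R-\frac R2=V-R\ge\zeta . \tag{7}$$
The network is homogeneous of degree two in $o$, so $-o^T\nabla_oF_n=2R\mu$. The Cauchy–Schwarz inequality and (2) therefore give $2R\mu^2\le\|\nabla_oF_n\|^2\le2Rn^2$. Consequently
$$R^+=R(1+x)\ \text{ with }\ 2\lambda\mu\le x\le2\lambda\mu+\lambda^2n^2,$$
and by (6)
$$\Gamma^+\ge\Gamma+2\lambda R\mu^2-\lambda^2M_nn^2R .$$
Using $x\ge0$ and (7) we get
$$V^+-V\ge\frac{2\lambda\mu^2-\lambda^2M_nn^2-x\,(\Gamma/R-R/2)}{1+x}\ge\frac{2\lambda\mu^2-x\mu-\lambda^2M_nn^2}{1+x}\ge-2\lambda^2M_nn^2 .$$
This completes the induction.

Each of these steps multiplies $R$ by at least $1+2\lambda\zeta$. After $\lfloor n^3/\lambda\rfloor$ of them we would have $R\ge\theta^2e^{n-1}/20>n$, which is impossible in $\mathcal W$. So $t_2\le t_1+n^3/\lambda$. One step increases $R$ by at most $3\lambda n^2\le\zeta$, so $\rho-3\zeta\le R(t_2)\le\rho$. At step $t_2$ we conclude
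$$\Gamma=R\Big(V-\frac R2\Big)\ge\frac{\rho^2}2-\frac{(\rho-R)^2}2-2\zeta R\ge\frac{\rho^2}2-\frac2n .\qquad\square$$

These lemmas give our result on gradient descent.

**Theorem 5.** *With probability at least $1-3n^{-2}$ over the $E_k$ there are $t\le t_n$, $w\in\mathbb R^s$ and $u\in\mathbb R^r$ with $\|w\|,\|u\|\le n^c$ such that*
$$\sup_{x\in[-1,1]^d}|f_{W^{(t)}}(x)-u^Th(w,x)|\le\frac1n$$
*and*
$$\|Y-f_{W^{(t)}}\|_n^2\le\min_k\min_{u'}\Big\{\|Y-u'^Th(w_k^{(0)},\cdot)\|_n^2+\frac{\|u'\|^2}{n^5}\Big\}+\frac4n .$$

**Proof.** By Lemma 1b) the minimum equals $\|Y\|_n^2-\rho^2$. If $\rho\le n^{-1/2}$, take $t=0$, $u=0$ and $w=0$. Otherwise take $t=t_2$. Lemma 4 gives the second inequality.

For $k\ne\hat k$, (2) and Lemmas 2–4 give
$$\|o_k(t_2)\|\le2\theta'(1+\lambda n)^{n^3/\lambda}\le2e^{-n^4}.$$
Together these subnetworks contribute at most $2K_nM_ne^{-2n^4}\le1/n$ to $f_{W^{(t_2)}}(x)$. The remaining one equals $u^Th(w,x)$ with $w=w_{\hat k}$ and $u=a_{\hat k}(\Sigma(w)+n^{-5}I)^{-1/2}v_{\hat k}$. Both vectors are polynomially bounded because $W^{(t_2)}\in\mathcal W$. $\square$

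### 3.2 Neural network approximation

The next lemma shows that any sufficiently dense set of neurons can be used to approximate smooth functions.

**Lemma 5.** *For $N\ge2$ there is a partition of $\Theta$ into $I_N$ cells of equal measure, where $N^Q\le I_N\le cN^Q(\log N)^{4Q}$, with the following property. If a finite set $\Lambda\subset\Theta$ meets every cell and $g:\mathbb R^Q\to\mathbb R$ is $(p,C)$-smooth, then there are coefficients with $\sum|u_{\omega,b}|\le cN^{Q+1}$ and*
$$\sup_{z\in[-1,1]^Q}\Big|g(z)-\sum_{(\omega,b)\in\Lambda}u_{\omega,b}\,\psi_{\omega,b}(z)\Big|\le cN^{-p}.$$
*Here $c$ depends only on $Q,p,C$.*

**Proof.** The set $\Theta$ consists of $2Q$ boxes of dimension $Q$. Divide them into cubes of side $1/(QN)$. With $k=\lceil(\log N)^2\rceil$, divide each cube into $(4Qk^2)^Q$ congruent cubic cells. Let $\mu$ be a signed measure on $[-1,1]^Q$ of total variation at most one, and put $H(\omega,b)=\int\psi_{\omega,b}\,d\mu$.

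In the *first step* we show
$$\sup_\Theta|H|\le2\max_\Lambda|H|+3\cdot2^{-k}. \tag{8}$$
The function $\sigma$ is holomorphic and bounded by one on $|\mathrm{Im}\,t|\le\pi/2$, so $|\sigma^{(j)}|\le j!$ on $\mathbb R$. On a cube, $N(\omega^Tz-b)$ differs by at most $1/2$ from its value at the center. Hence on the cube $H$ is within $2^{-k}$ of a polynomial $P$ of degree at most $k$.

Let $\|P\|_\infty$ be the maximum of $|P|$ on the cube. Markov's inequality for polynomials bounds the partial derivatives of $P$ by $2k^2QN\|P\|_\infty$. So $P$ varies by at most $\|P\|_\infty/2$ on each cell. It follows that $\|P\|_\infty\le2(\max_\Lambda|H|+2^{-k})$, which gives (8).

In the *second step* we show for $\|\mathbf j\|_\infty\le N$
$$\Big|\int e^{i\mathbf j^Tz}\mu(dz)\Big|\le cN\sup_\Theta|H|+8e^{-N}. \tag{9}$$
Write $\mathbf j=\varrho\omega$ with $\|\omega\|_\infty=1$ and $0\le\varrho\le N$. The logistic density $\sigma'$ has characteristic function $\varphi(t)=\pi t/\sinh(\pi t)$, and $\varphi\ge1/4$ on $[0,1]$. We have
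$$\varphi(\varrho/N)\,e^{i\mathbf j^Tz}=-\int_{\mathbb R}\partial_b\psi_{\omega,b}(z)\,e^{i\varrho b}\,db .$$
Since $|\omega^Tz|\le Q$, the range $|b|>Q+1$ contributes at most $2e^{-N}$. Integrating the remaining part with respect to $\mu$, and then by parts in $b$, gives (9).

In the *third step* we conclude by duality. Multiply $g$ by a smooth cutoff which equals one on $[-1,1]^Q$ and vanishes outside $[-2,2]^Q$, and extend the product $2\pi$-periodically. By Jackson's theorem (Timan (1963), Chapter 5), it is within $cN^{-p}$ of a real trigonometric polynomial $\tilde g$ of degree at most $N$ in each variable. The coefficients of $\tilde g$ are bounded by $c$. So (8) and (9) give, for some $U\le cN^{Q+1}$ independent of $\mu$,
$$\int\tilde g\,d\mu-U\max_\Lambda|H|\le cN^{Q+1}(2^{-k}+e^{-N})\le cN^{-p}.$$
By the Hahn–Banach theorem, the supremum of the left side over $\mu$ is the uniform distance from $\tilde g$ to the set $\{\sum u_{\omega,b}\psi_{\omega,b}:\sum|u_{\omega,b}|\le U\}$. $\square$

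Apply Lemma 5 in dimension $K$, with one point per cell and the largest $N$ satisfying $I_N\le S$. After rescaling we obtain the following fact.

**(U)** On any fixed cube, one unit of a deep body approximates a $(p,C)$-smooth function of $K$ inputs or earlier units within $c\,(S/(\log S)^{4K})^{-p/K}$, with weights bounded by $cS^2$.

Let $\bar p$ and $\bar K$ be the largest values of $p$ and $K$ in $\mathcal P$, and set
$$\nu=\min_{(p,K)\in\mathcal P}(p-\lceil p\rceil+1),\qquad I=\lceil p_*\bar p/\nu\rceil,\qquad Q=I(\bar K+1),\qquad y=\big(S/(\log S)^{4\bar K}\big)^{-\gamma}.$$
Part b) of the next theorem shows that the error $y$ of a deep body can be reduced to $y^{p_*}$ by functions of $Q$ variables. It is essential that $Q$ depends neither on $d$ nor on $l$.

**Theorem 6.** *Let $m\in\mathcal H(l,\mathcal P,C)$, and let $J$, $L-JQ$ and $S$ be sufficiently large. For each of the following two statements there are a deep body, with weights bounded by $cS^2$ and outputs in $[-\frac12,\frac12]$, and functions $G_j:\mathbb R^Q\to\mathbb R$ such that it holds on $[-1,1]^d$.*

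*a) $|m-\sum_jG_j(\Phi_j)|\le cy$, where the $G_j$ are linear with bounded coefficients.*

*b) $|m-\sum_jG_j(\Phi_j)|\le cy^{p_*}$, where the $G_j$ are $(\nu,c)$-smooth.*

**Proof.** Represent $m$ by a tree. A leaf $v$ carries a coordinate $f_v$, and we put $z_v=f_v$. An inner vertex $v$ carries $f_v=g_v(f_{\mathrm{ch}(v)})$, where $\mathrm{ch}(v)$ lists the children and $g_v$ is $(p_v,C)$-smooth. Let $q_v=\lceil p_v\rceil-1$.

We proceed from the leaves to the root. For $|\alpha|\le q_v$ the function $\partial^\alpha g_v$ is $(p_v-|\alpha|,C)$-smooth. By (U) there is a unit $t_{v,\alpha}$ whose error
$$e_{v,\alpha}=\partial^\alpha g_v(z_{\mathrm{ch}(v)})-t_{v,\alpha}\qquad\text{satisfies}\qquad|e_{v,\alpha}|\le cy^{(p_v-|\alpha|)/p_v}\le cy^{\nu/\bar p}. \tag{10}$$
Put $z_v=t_{v,0}$. Each $g_v$ is Lipschitz on bounded sets, so induction gives $|f_v-z_v|\le cy$. In particular all units stay in a fixed bounded range, as (U) requires. For a) let one output be a small constant multiple of $z_{\rm root}$, and let the corresponding $G_j$ undo the scaling.

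For b) define polynomials $\Pi_v$ in the variables $t=(t_{v,\alpha})$ and $e=(e_{v,\alpha})$. At a leaf let $\Pi_v=0$, and otherwise let
$$\Pi_v=e_{v,0}+\sum_{1\le|\alpha|\le q_v}\frac{t_{v,\alpha}+e_{v,\alpha}}{\alpha!}\,\Pi_{\mathrm{ch}(v)}^\alpha .$$
These polynomials do not depend on $S$. Taylor's formula gives
$$f_v=\sum_{|\alpha|\le q_v}\frac{t_{v,\alpha}+e_{v,\alpha}}{\alpha!}\,(f_{\mathrm{ch}(v)}-z_{\mathrm{ch}(v)})^\alpha+O(y^{p_v}).$$
Since all quantities are bounded, induction yields $f_v=z_v+\Pi_v+O(y^{p_*})$.

Expand $z_{\rm root}+\Pi_{\rm root}$ in monomials $e^{\mathbf i}$, whose coefficients $P_{\mathbf i}(t)$ are polynomials in $t$. By (10) a monomial of degree at least $I$ is $O(y^{p_*})$. Hence
$$m=\sum_{|\mathbf i|<I}P_{\mathbf i}(t)\,e^{\mathbf i}+O(y^{p_*}).$$
The number of terms is bounded in terms of $l$ and $\mathcal P$. Polynomials are smooth of every order, so by (U) one further unit $z_{\mathbf i}$ approximates $P_{\mathbf i}(t)$ within $cy^{p_*}$.

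By its definition in (10), each $e_{v,\alpha}$ is a fixed, locally $\nu$-Hölder function of at most $\bar K+1$ inputs and units. So $z_{\mathbf i}e^{\mathbf i}$ is a fixed, locally $\nu$-Hölder function of at most $Q$ of them. Copy these into one block $\Phi_j$, scaled into $[-\frac12,\frac12]$. Let $G_j$ be this function, rescaled and multiplied by a smooth cutoff which equals one on $[-1,1]^Q$. Unused units and blocks are set to zero. $\square$

### 3.3 Neural network generalization

Put $Z(g)=\|Y-g\|_n^2-\|Y-m\|_n^2$ and $\Omega=\{\max_{i\le n}|Y_i|\le\beta_n\}$. By (A1), $\mathbf P(\Omega^c)\le n^{-2}$. The following bound is standard.

**Lemma 6.** *Assume (A1). For every finite class $\mathcal G$ of functions bounded by $\beta_n$,*
$$\mathbf E\Big\{1_\Omega\max_{g\in\mathcal G}\big[(D(g)-2Z(g))_++(Z(g)-2D(g))_+\big]\Big\}\le c\,\frac{\beta_n^2\log(2|\mathcal G|)}n .$$

**Proof.** Let $U=|g(X)-T_{\beta_n}Y|^2-|m(X)-T_{\beta_n}Y|^2$. Then $|U|\le4\beta_n^2$, $\mathbf EU^2\le16\beta_n^2D(g)$ and
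$$|\mathbf EU-D(g)|\le4\beta_n\mathbf E|Y-T_{\beta_n}Y|\le1/n .$$
Put $u=1/(32\beta_n^2)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathbf Ee^{\pm uU}\le\exp\big(\pm uD(g)+uD(g)/2+u/n\big).$$
Let $\bar U$ be the mean of $U$ over the learning sample, so that $\bar U=Z(g)$ on $\Omega$. Then $\exp(nu(D(g)/2-\bar U))$ and $\exp(nu(\bar U-3D(g)/2))$ both have expectation at most $2$. By Jensen's inequality, the expected maxima over $\mathcal G$ of $(D(g)/2-\bar U)_+$ and $(\bar U-3D(g)/2)_+$ are at most $\log(1+2|\mathcal G|)/(nu)$. $\square$

### 3.4 Proof of Theorem 1

Write $g_t=T_{\beta_n}f_{W^{(t)}}$. Note that $D(g_t)\le4\beta_n^2$.

In the *first step* we treat the choice of the stopping time. Condition on the learning sample and the initialization, and apply Lemma 6 to the testing sample and the class $\{g_0,\dots,g_{t_n}\}$. Since $m_n$ minimizes the testing risk and $\log t_n\le c\log n$, we get
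$$\mathbf E\,D(m_n)\le4\,\mathbf E\min_{t\le t_n}D(g_t)+c\,(\log n)^3/n . \tag{11}$$

In the *second step* we bound the error of a good iterate. Let $\Omega_0$ be the event that $\Omega$ and the conclusion of Theorem 5 hold. Then $\mathbf P(\Omega_0^c)\le4n^{-2}$. By (A2), the functions $T_{\beta_n}(u^Th(w,\cdot))$ with $\|u\|,\|w\|\le n^c$ have a deterministic $1/n$-cover $\mathcal G$ in the supremum norm with $\log|\mathcal G|\le c(r+s)\log n$.

On $\Omega_0$ let $t$ be the step from Theorem 5. Then $g_t$ is within $2/n$ of an element of $\mathcal G$. Replacing $g_t$ by this element changes $D$ and $Z$ by at most $8\beta_n/n$. Also $Z(g_t)\le Z(f_{W^{(t)}})$ on $\Omega$. So Lemma 6 yields
$$\mathbf E\{1_{\Omega_0}D(g_t)\}\le2\,\mathbf E\{1_{\Omega_0}Z(f_{W^{(t)}})\}+c\,(r+s)(\log n)^3/n . \tag{12}$$

In the *third step* we compare with the best subnetwork. Let $(k^*,u^*)$ attain the minimum in Theorem 1. This pair depends only on the initial inner weights. Put $f^*=u^{*T}h(w_{k^*}^{(0)},\cdot)$ and $Z^*=Z(f^*)+n^{-5}\|u^*\|^2$. By Theorem 5 we have $Z(f_{W^{(t)}})\le Z^*+4/n$ on $\Omega_0$. Since $Z^*\ge-\|Y-m\|_n^2$, the Cauchy–Schwarz inequality gives
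$$\mathbf E\{1_{\Omega_0}Z^*\}\le\mathbf EZ^*+\big(\mathbf E|Y-m(X)|^4\,\mathbf P(\Omega_0^c)\big)^{1/2}\le\mathbf E\{D(f^*)+n^{-5}\|u^*\|^2\}+\frac cn .$$
The event $\Omega_0^c$ contributes at most $16\beta_n^2/n^2$ to the expectation on the right of (11). With (11) and (12) the theorem follows. $\square$

### 3.5 Proofs of Theorems 2 and 3

Both proofs use the following consequence of Theorem 1.

**Lemma 7.** *In the setting of Subsection 2.2 assume (A1), (A2), $K_n\le e^n$ and $N^Q\le cn$. Let the body have $s_0$ weights, and let $G_1,\dots,G_J$ be $(p,c)$-smooth. Suppose that with probability at least $\pi_n$ an initial body satisfies*
$$\Phi_j(x)\in[-1,1]^Q\ \ (j\le J),\qquad\Big|m(x)-\sum_jG_j(\Phi_j(x))\Big|\le\Delta_n\qquad\text{for all }x\in[-1,1]^d .$$
*If $K_n\pi_n\ge4\log n$, then*
$$\mathbf E\,D(m_n)\le c\Big(\Delta_n^2+N^{-2p}+\frac{(s_0+r_0)(\log n)^3}n\Big).$$

**Proof.** The initial neurons of one block of the head miss some cell of Lemma 5 with probability at most $I_Ne^{-r_0/I_N}$, which tends to zero. So with probability at least $\pi_n/2$ a subnetwork has a body as above and all its blocks meet all cells.

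For such a subnetwork Lemma 5 provides $u$ with $|u^Th-m|\le\Delta_n+cN^{-p}$ and $\|u\|\le cN^{Q+1}\le cn^2$. The probability that there is no such subnetwork is at most $e^{-K_n\pi_n/2}\le n^{-2}$, and in that case we take $u=0$. Now apply Theorem 1 with $r+s\le c(s_0+r_0)$. $\square$

**Proof of Theorem 2.** Take $Q$ and $\nu$ from Subsection 3.2 and set
$$\delta_0=\frac{\nu}{(2\nu+Q)\,\gamma p_*}.$$
In case b) we have $\kappa Q/\nu\le1-2\kappa$, and $\delta\le\kappa\bar K\le\kappa Q/\nu$ because $\gamma p_*\ge1/\bar K$. In case a) the inequality $\delta\le1-2\kappa$ is the assumption on $\delta$. So in both cases $\delta\le1-2\kappa$, and
$$s_0+r_0\le c(\log n)^cn^{1-2\kappa}.$$

Take the body and the functions $G_j$ from the corresponding part of Theorem 6. The weights of this body lie in $[-n^2,n^2]$, and on this range the outputs are $n^c$-Lipschitz functions of the weights. So there is a cube of weight vectors of side $n^{-c}$ on which the outputs change by at most $n^{-1/\nu}$. On this cube the condition of Lemma 7 holds with $\Delta_n\le c(\log n)^cn^{-\kappa}$. The cube has probability
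$$\pi_n\ge n^{-cs_0}\ge\exp(-cn^\delta/\log n),$$
and hence $K_n\pi_n\ge4\log n$.

In case a) the $G_j$ are smooth of every order, so we can choose $p$ in Lemma 7 with $N^{-p}\le n^{-\kappa}$. In case b) we take $p=\nu$ and have $N^{-\nu}\le n^{-(1-2\kappa)\nu/Q}\le n^{-\kappa}$. Lemma 7 gives the assertion. $\square$

**Proof of Theorem 3.** After rescaling the $g_j$ we may assume that every row of every $B_j$ has $\ell_1$ norm at most $1/2$. With probability $\pi_n=n^{-JQd}$ all weights of a body are within $1/n$ of the entries of the $B_j$. Then the condition of Lemma 7 holds with $G_j=g_j$ and
$$\Delta_n\le cn^{-\min\{p,1\}}\le cn^{-p/(2p+Q)}.$$
Since $K_n\pi_n=n$, Lemma 7 gives the assertion. $\square$

### 3.6 Proof of Theorem 4

Choose $\tau>1$ with $\gamma p_*/\kappa<\tau<1/\delta$, choose $\delta'\in(\tau\delta,1)$, and take $k$ from (H). Let $(p,K)\in\mathcal P$ satisfy $p/K=\gamma$, and put $d=kK$ and $l=k+1$.

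In the *first step* we write a parity as a hierarchical composition. Given $M$, let $N$ be the smallest power of two with $N^K\ge M$. Let $x_1,\dots,x_M$ be distinct points of the grid $\{1/N,\dots,1\}^K$. Put $y=N^{-p}$, and let $\eta$ be the largest number of the form $2^{-j}$ with $\eta\le y^{p_*}/2$. Then $\eta\ge cM^{-\gamma p_*}$. Fix a smooth function $\phi$ supported in the ball of radius $1/2$ with $\phi(0)=1$, and set
$$f(z)=y\sum_{i:\,\xi_i=-1}\phi\big(N(z-x_i)\big),\qquad g(t)=\eta\cos(\pi t/y).$$
Then $f$ is $(p,C)$-smooth and $g$ is $(p_*,C)$-smooth, for some $C$ independent of $M$ and $\xi$. Define
$$m(z_1,\dots,z_k)=g\big(f(z_1)+\dots+f(z_k)\big)\qquad(z_j\in\mathbb R^K).$$
The $k-1$ additions are available because $\mathcal P$ contains a pair of order at least two. Components may ignore arguments, and projections can be inserted to equalize levels. So $m\in\mathcal H(l,\mathcal P,C)$, after enlarging $C$ if necessary, and
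$$m(x_{i_1},\dots,x_{i_k})=\eta\,\xi_{i_1}\cdots\xi_{i_k}.$$

In the *second step* we turn an estimate into a predictor. Let $n=\lfloor M^\tau/2\rfloor$. Convert each of $2n$ examples into an observation with $X=(x_{i_1},\dots,x_{i_k})$. Let $Y$ be its noisy parity multiplied by an independent sign of mean $2\eta$. Given $\xi$, these observations are independent and identically distributed, with $|Y|=1$ and regression function $m$.

Suppose $\tilde m_n$ has the properties excluded in the theorem. Predict the parity of a fresh tuple by the sign of $\tilde m_n$ at the corresponding point. By Markov's inequality the probability of an error is at most
$$\frac{\mathbf E\,D(\tilde m_n)}{\eta^2}\le cM^{2\gamma p_*-2\kappa\tau}\to0 .$$
The running time is $\exp(O(M^{\tau\delta}))\le\exp(M^{\delta'})$ for large $M$. This contradicts (H). $\square$
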